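\documentclass[a4paper, reqno, 12pt]{amsart}

\usepackage{amsthm,amsfonts,amssymb,amsmath}
\usepackage[all]{xy}
\usepackage[margin=1.25in]{geometry}
\usepackage{hyperref}

\def\le{\leqslant}
\def\ge{\geqslant}
\def\s{\sigma}
\def\i{^{-1}}
\def\tW{\tilde W}
\newcommand{\bG}{\mathbf G}
\newcommand{\brI}{\breve{\mathcal I}}
\newcommand{\Fl}{\mathrm{Fl}}
\newcommand{\Ad}{\mathrm{Ad}}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\numberwithin{theorem}{section}

\begin{document}

\title[Demazure powers and affine Deligne-Lusztig varieties]{Demazure powers and the dimension of generic affine Deligne-Lusztig varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Affine Deligne-Lusztig varieties, Demazure product, straight elements}
\subjclass[2010]{20G25, 11G25, 20F55}

\begin{abstract}
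We give a short proof of He's formula for the dimension of an affine Deligne-Lusztig variety at the generic Newton point, by counting quadrilaterals in the affine flag variety.
\end{abstract}

\maketitle

\section*{Introduction}

Consider a connected reductive group $\bG$ over a non-archimedean local field $F$ of any characteristic. Write $\breve F$ for the completed maximal unramified extension, $\s$ for the Frobenius of $\breve G=\bG(\breve F)$, $\brI$ for a $\s$-stable Iwahori subgroup and $\tW$ for the Iwahori-Weyl group. To $w \in \tW$ and $b \in \breve G$, Rapoport \cite{Ra} attached the affine Deligne-Lusztig variety
$$X_w(b)=\{g \brI \in \breve G/\brI;\ g\i b \s(g) \in \brI \dot w \brI\}.$$
Among the $\s$-conjugacy classes $[b]$ for which it is nonempty there is a largest one, $[b_w]$. It is the class of a generic element of $\brI \dot w \brI$.

In this note we give a new proof of the following theorem of He \cite{He21}.

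\begin{theorem}\label{main}
For every $w \in \tW$,
$$\dim X_w(b_w)=\ell(w)-\lim_{n \to \infty} \frac{\ell(w^{\ast_\s, n})}{n}.$$
\end{theorem}

In this formula $w^{\ast_\s, n}$ stands for the Demazure product $w \ast \s(w) \ast \cdots \ast \s^{n-1}(w)$.

Let us recall what was known. The proof in \cite{He21} starts from the formula
\[\tag{$\dagger$} \dim X_w(b_w)=\ell(w)-\langle \nu_{b_w}, 2 \rho\rangle\]
of \cite[Theorem 2.23]{He-CDM} (see also \cite[Lemma 3.2]{MV}), where $\nu_{b_w}$ is the Newton point. It describes $[b_w]$ combinatorially, using a theorem of Viehmann \cite[Corollary 5.6]{Vi} and the theory of minimal length elements \cite{HN14}. It then moves to a group over $\mathbb C((\epsilon))$ and applies total positivity. Later Schremmer \cite[\S 5]{Sch} showed, by means of the quantum Bruhat graph, that the quotients of consecutive Demazure powers stabilize up to a twist by $\s$. He deduced from Viehmann's theorem that the stable quotient represents $[b_w]$. Together with $(\dagger)$, this also yields Theorem \ref{main}.

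Our argument uses none of these results. Its inputs are basic facts on Coxeter groups, Iwahori subgroups and $\s$-centralizers, Lang's theorem, the dimension of fibers, and the fact that the maximal class is the generic one.

Here is an outline. A decreasing sequence of finite sets is eventually constant, and this produces an element $z$ and a $\s$-straight element $v$ such that
$$w \ast \s(z)=z v, \qquad \ell(z v)=\ell(z)+\ell(v),$$
and such that $\ell(v)$ is the limit in the theorem. Next we consider quadrilaterals in the affine flag variety with two opposite sides of types $w$ and $v$. Read from one of these sides, they measure $X_w(\dot v)$. Read from the other, they measure the part of $\brI \dot w \brI$ lying in $[\dot v]$. This gives $\dim X_w(\dot v) \le \ell(w)-\ell(v)$. The relation $w \ast \s(z)=z v$ supplies a family of quadrilaterals of the largest possible dimension. So equality holds, and at the same time $[\dot v]$ is generic.

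The stable quotient $v$ and the equality $[b_w]=[\dot v]$ are due to Schremmer; only their proofs here are new. The idea of comparing $X_w(b)$ with $[b] \cap \brI \dot w \brI$ comes from \cite[Theorem 2.23]{He-CDM}, and the count in Lemma \ref{lem:count} is modelled on the proof of Kleiman's transversality theorem \cite{Kl}.

\section{Preliminary}

\subsection{Notations}\label{sec:notation}
The subgroup $\brI$ corresponds to a $\s$-stable alcove $\mathfrak a$ in the apartment of a maximal $\breve F$-split torus defined over $F$. If $T$ and $N$ are the centralizer and the normalizer of this torus, then $\tW=N(\breve F)/(T(\breve F) \cap \brI)$. We fix a lift $\dot x \in N(\breve F)$ of each $x \in \tW$. The length function $\ell$ and the Bruhat order $\le$ on $\tW$ are preserved by $\s$. We call a product $x_1 \cdots x_n$ {\it reduced} if its length is $\ell(x_1)+\cdots+\ell(x_n)$.

By a variety we mean the perfection of a separated scheme of finite type over $\bar{\mathbb F}_q$, and we identify it with its set of closed points. This allows us to treat equal and mixed characteristic together (see \cite{Zhu} and \cite{BS}). We put $\dim \emptyset=-\infty$. If all the fibers of a morphism $Y \to Y'$ have dimension $e$, then $\dim Y=\dim Y'+e$.

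\subsection{Relative position}\label{sec:pos}
Let $\Fl=\breve G/\brI$ be the affine flag variety, with base point $o$. The Schubert cell $\Fl_x=\brI \dot x o$ is irreducible of dimension $\ell(x)$. For $A, B \in \Fl$ we write $A \xrightarrow{x} B$ if $(A, B)$ lies in the $\breve G$-orbit of $(o, \dot x o)$. In this case $B \xrightarrow{x\i} A$ and $\s(A) \xrightarrow{\s(x)} \s(B)$. Recall that

(a) if $x y$ is reduced and $A \xrightarrow{x} B \xrightarrow{y} C$, then $A \xrightarrow{x y} C$, and $B$ is determined by $A$ and $C$.

The group $\brI$ is the inverse limit of the connected algebraic groups $\brI/K$, where $K$ runs over its principal congruence subgroups. The variety $\brI \dot x \brI/K$ is irreducible of dimension $\ell(x)+\dim \brI/K$. On a given Schubert cell, every sufficiently small $K$ acts trivially.

\subsection{Affine Deligne-Lusztig varieties}\label{sec:adlv}
In the above notation,
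$$X_w(b)=\{D \in \Fl;\ D \xrightarrow{w} b \s(D)\}.$$
Its dimension is the supremum of the dimensions of its intersections with the Schubert cells. For $h \in \breve G$ we have $X_w(h b \s(h)\i)=h X_w(b)$.

The $\s$-conjugacy classes are ordered in the usual way, by equality of Kottwitz invariants and dominance of Newton points. The condition $[g] \le [b]$ is closed in $g$ (see \cite[Theorem 3.6]{RR}). This is why the maximal class $[b_w]$ exists and is the class of the generic point of $\brI \dot w \brI$; see \cite[Definition 3.1]{MV}. We use this description in the following form.

(a) If $[b]$ contains the inverse image of a dense open subset of $\brI \dot w \brI/K$, then $[b]=[b_w]$.

\subsection{Demazure product}\label{sec:dem}
The Demazure product is the associative operation on $\tW$ with $x \ast y=x y$ whenever $x y$ is reduced, and $s \ast s=s$ for every simple reflection $s$. It commutes with $\s$. The following standard properties are checked by induction on length.

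(a) There are $x' \le x$ and $y' \le y$ with $x \ast y=x' y=x y'$, both products being reduced.

(b) If $u \le y$, then $x u \le x \ast y$.

(c) The set $\brI \dot x \brI \dot y o$ contains $\Fl_{x \ast y}$ and is contained in its closure.

\subsection{Straight elements}
An element $v \in \tW$ is {\it $\s$-straight} if $v \s(v) \cdots \s^{n-1}(v)$ is reduced for all $n \ge 1$. The next lemma is well known; see \cite[\S 13]{GHKR}, \cite[Theorem 1.3]{Nie} and, for arbitrary $\bG$, \cite[\S 5]{HZ}. We include a proof only to show that it needs no theory of minimal length elements.

\begin{lemma}\label{lem:straight}
Let $v$ be $\s$-straight.

(1) Every $g \in \brI \dot v \brI$ is $\s$-conjugate to $\dot v$ by an element of $\brI$.

(2) For any $g \in \breve G$, the set $X_v(g)$ meets each Schubert cell in a finite set. It is empty unless $g \in [\dot v]$.
\end{lemma}

\begin{proof}
(1) For $j \in \mathbb Z$, put $D_j=(\dot v \s)^j(o)$ and $D'_j=(g \s)^j(o)$. In both sequences the $j$-th and $(j+1)$-st terms are in relative position $\s^j(v)$. By straightness and \S\ref{sec:pos}(a), some element of $\breve G$ carries $(D_{-n}, D_n)$ to $(D'_{-n}, D'_n)$, and it carries $D_j$ to $D'_j$ for all $|j| \le n$. Taking $j=0$, we see that it lies in $\brI$. As $n$ grows, the sets of such elements form a decreasing sequence of cosets of closed subgroups of $\brI$. Their images in each $\brI/K$ are closed, hence eventually constant, and the stable images form a surjective inverse system. So the cosets have a common element $h$. Replacing $g$ by $h\i g \s(h)$, we may assume that $D'_j=D_j$ for all $j$. Then $g \dot v\i$ fixes every $D_j$, that is,
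$$g \dot v\i \in H=\bigcap_{j \in \mathbb Z} \phi^j(\brI), \quad \text{where } \phi=\Ad(\dot v) \circ \s.$$

Some positive power of $v \s$ acts on the apartment as a translation, say by $\mu$. Let $M \supset T$ be the Levi subgroup over $\breve F$ whose roots are those vanishing on $\mu$. It is $\phi$-stable. Consider the signs of an affine root on the alcoves $(v \s)^j(\mathfrak a)$. If its gradient does not vanish on $\mu$, then both signs occur. Otherwise the sign is periodic in $j$; by straightness it changes at most once, so it is constant. Comparing the decompositions of the groups $\phi^j(\brI)$ into root subgroups, we find that $H$ is the Iwahori subgroup $\brI \cap M(\breve F)$ of $M(\breve F)$. By Lang's theorem, $a \mapsto a\i \phi(a)$ is surjective with finite fibers on each congruence quotient of $H$, hence surjective on $H$. Thus $g=a\i \dot v \s(a)$ for some $a \in H$.

(2) Suppose that $X_v(g) \neq \emptyset$. By (1), $g=h \dot v \s(h)\i$ for some $h \in \breve G$, and $X_v(g)=h J o$, where $J$ is the $\s$-centralizer of $\dot v$. Recall that $J$ is the group of $F$-points of a form of a Levi subgroup of $\bG$ (see \cite{Ko}). So a subset of $J$ that is bounded in $\breve G$ is relatively compact, and it meets only finitely many cosets of the open subgroup $J \cap \brI$.
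\end{proof}

\section{The Demazure powers}

In this section we express the limit in Theorem \ref{main} as the length of a $\s$-straight element (compare \cite[\S 5]{Sch}).

\begin{proposition}\label{prop:stable}
Let $w \in \tW$. There exist $z \in \tW$ and a $\s$-straight element $v \in \tW$ such that $z v$ is reduced,
$$w \ast \s(z)=z v \quad \text{and} \quad \lim_{n \to \infty} \frac{\ell(w^{\ast_\s, n})}{n}=\ell(v).$$
\end{proposition}

\begin{proof}
Write $w_n=w^{\ast_\s, n}$, so that $w_{n+1}=w \ast \s(w_n)=w_n \ast \s^n(w)$. Consider the finite sets
$$E_n=\{u \le w;\ \text{the product } w_n \, \s^n(u) \text{ is reduced}\}.$$

The first expression for $w_{n+1}$ and \S\ref{sec:dem}(a) show that $w_{n+1}$ is a reduced product $x \, \s(w_n)$. If $u \in E_{n+1}$, then $x \, \s(w_n) \, \s^{n+1}(u)$ is reduced, and therefore $u \in E_n$. Thus $E_{n+1} \subset E_n$, and there is an $m$ with $E_n=E_m$ for all $n \ge m$.

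The second expression and \S\ref{sec:dem}(a), (b) show that $E_n$ has a unique longest element $u_n$, and that $w_{n+1}=w_n \, \s^n(u_n)$. Hence $u_n=u_m$ for $n \ge m$. Put $z=w_m$ and $v=\s^m(u_m)$. Then for all $k \ge 1$,
$$w_{m+k}=z \, v \s(v) \cdots \s^{k-1}(v), \qquad \ell(w_{m+k})=\ell(z)+k \ell(v).$$
So $v$ is $\s$-straight and the limit is $\ell(v)$. The case $k=1$ gives the remaining assertions.
\end{proof}

\section{Passing from $\s$-conjugation to quadrilaterals}

\subsection{Quadrilaterals}\label{sec:quad}
For $x, y, z \in \tW$, let $Q(x, y, z)$ be the variety of pairs $(A, B) \in \Fl \times \Fl$ such that
$$\xymatrix{o \ar[r]^{x} \ar[d]_{z} & A \ar[d]^{\s(z)} \\ \dot z o \ar[r]^{y} & B.}$$
The two rows play the same role: the map $(A, B) \mapsto (\dot z\i B, \dot z\i A)$ is an isomorphism
\begin{equation}\label{eq:flip}
Q(x, y, z) \cong Q(y, x, z\i).
\end{equation}

\begin{lemma}\label{lem:open}
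If $w \ast \s(z)=z v$ and $z v$ is reduced, then $\dim Q(w, v, z)=\ell(w)$.
\end{lemma}

\begin{proof}
The variety $Y=\{(A, B);\ o \xrightarrow{w} A \xrightarrow{\s(z)} B\}$ is irreducible of dimension $\ell(w)+\ell(z)$, and the map $p: Y \to \Fl$, $(A, B) \mapsto B$ is $\brI$-equivariant. By \S\ref{sec:dem}(c), $p\i(\Fl_{z v})$ is nonempty and open in $Y$. Since $\Fl_{z v}$ is a single $\brI$-orbit, every fiber over it has dimension
$$\ell(w)+\ell(z)-\ell(z v)=\ell(w)-\ell(v).$$
Now $Q(w, v, z)=p\i(\dot z \Fl_v)$. The variety $\dot z \Fl_v$ has dimension $\ell(v)$, and it lies in $\Fl_{z v}$ because $z v$ is reduced. The lemma follows.
\end{proof}

\subsection{A family of affine Deligne-Lusztig varieties}\label{sec:family}
Given $z \in \tW$, choose a principal congruence subgroup $K$ acting trivially on $\Fl_{\s(z)}$ and on $\Fl_{\s(z)\i}$, and put $d=\dim \brI/K$. For $x, y \in \tW$, set
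$$Z(x, y, z)=\{(g K, D) \in \brI \dot x \brI/K \times \Fl_z;\ D \xrightarrow{y} g \s(D)\}.$$
This variety is well defined by the choice of $K$. Its fiber over $g K \in \brI \dot x \brI/K$ is $X_y(g) \cap \Fl_z$. We use the same $K$ for $z$ and for $z\i$.

\begin{lemma}\label{lem:count}
We have $\dim Z(x, y, z)=\dim Q(x, y, z)+d$.
\end{lemma}

\begin{proof}
Let $D=h \dot z o$ with $h \in \brI$, and let $Z_D$ be the fiber of $Z(x, y, z) \to \Fl_z$ over $D$. Since $o \xrightarrow{\s(z)} \s(D)$, we have a morphism
$$Z_D \longrightarrow Q(x, y, z), \qquad g K \longmapsto (h\i g o, \, h\i g \s(D)).$$
It is surjective, because $\breve G$ is transitive on the pairs in relative position $\s(z)$. Each of its fibers is a translate of the stabilizer of $\s(D)$ in $\brI/K$, and so has dimension $d-\ell(z)$. Hence $\dim Z_D=\dim Q(x, y, z)+d-\ell(z)$ for every $D \in \Fl_z$. It remains to add $\dim \Fl_z=\ell(z)$.
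\end{proof}

\subsection{Proof of Theorem \ref{main}}
Let $v$ be the $\s$-straight element given by Proposition \ref{prop:stable}. We have to show that $\dim X_w(b_w)=\ell(w)-\ell(v)$.

For the moment let $z \in \tW$ be arbitrary, and take $K$ and $d$ as in \S\ref{sec:family}. By Lemma \ref{lem:straight}(1), every fiber of $Z(v, w, z\i) \to \brI \dot v \brI/K$ is an $\brI$-translate of $X_w(\dot v) \cap \Fl_{z\i}$. The base has dimension $\ell(v)+d$. So Lemma \ref{lem:count} and \eqref{eq:flip} give
\[\tag{a} \dim \bigl(X_w(\dot v) \cap \Fl_{z\i}\bigr)=\dim Q(w, v, z)-\ell(v).\]

By Lemma \ref{lem:straight}(2), the projection $\pi: Z(w, v, z) \to \brI \dot w \brI/K$ has finite fibers. Its target is irreducible of dimension $\ell(w)+d$. So Lemma \ref{lem:count} gives
\[\tag{b} \dim Q(w, v, z) \le \ell(w), \text{ with equality only if $\pi$ is dominant.}\]

Now take $z$ as in Proposition \ref{prop:stable}. By Lemma \ref{lem:open}, equality holds in (b). Thus the largest value of (a) is $\ell(w)-\ell(v)$, that is,
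$$\dim X_w(\dot v)=\ell(w)-\ell(v).$$
Moreover, for this $z$ the image of $\pi$ contains a dense open subset $U$ of $\brI \dot w \brI/K$. If $g K \in U$, then $X_v(g) \neq \emptyset$, and so $g \in [\dot v]$ by Lemma \ref{lem:straight}(2). By \S\ref{sec:adlv}(a), $[b_w]=[\dot v]$. This proves the theorem. \qed

\end{document}
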